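\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}

\title{Coloring the acyclic subgraphs of a tournament:\\ short proofs of the Nassar--Yuster bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a tournament all of whose acyclic subgraphs are $n$-colorable.
Nassar and Yuster showed that $\frac14 n^{8/7} \le g(n) \le n^2-(2-\frac{1}{\sqrt2})n+2$.
This note gives short, self-contained proofs of both inequalities for every $n$.
The lower bound comes from computing a single expectation. The same computation gives $g(n)=\Omega(n^{4/3})$,
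which removes the logarithmic factor from a later bound of Fox, Kwan and Sudakov.
\end{abstract}

\section{Introduction}

A {\em tournament} is a finite complete graph in which every edge has been given a direction.
A subgraph is {\em acyclic} if it contains no directed cycle, and an acyclic tournament is called {\em transitive}.
Colorings and chromatic numbers ignore the directions of the edges. Throughout, $n$ is a positive integer and logarithms are binary.

While studying Burr's conjecture on oriented trees, Addario-Berry et al.\ \cite{AHSRT} asked how much of the chromatic number of an
oriented graph can be kept in an acyclic subgraph. For tournaments, the question is about the following function.

\begin{definition}
Write $f(G)$ for the least number of colors that suffices to color each acyclic subgraph of a tournament $G$,
and $g(n)$ for the largest order of a tournament with $f(G)\le n$.
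\end{definition}
The easy estimates are $n\le g(n)\le n^2$. The main theorem of Nassar and Yuster \cite{NY} improves on both.

\begin{theorem}[Nassar and Yuster]\label{t:main}
For every $n$,
$$
\frac14\, n^{8/7} \;<\; g(n) \;\le\; n^2-\Big(2-\frac{1}{\sqrt2}\Big)n+2\;.
$$
\end{theorem}
Fox, Kwan and Sudakov \cite{FKS} later proved, by more involved arguments, that
$\Omega((n/\log n)^{4/3}) \le g(n)\le n^{9/5+o(1)}$.
Our purpose is to give a simpler proof of Theorem \ref{t:main}. We obtain its upper bound in a slightly sharper form.

\begin{theorem}\label{t:upper}
$g(n)\le n^2-2n+2+\sqrt{n(n-1)/2}$ for every $n$.
\end{theorem}
For large $n$ this is of course weaker than the upper bound in \cite{FKS}.
We keep the plan of \cite{NY}, which is to order the tournament around two vertices $u,v$ so that their color classes are small.
In \cite{NY}, the edge $(u,v)$ has to lie in few cyclic triangles, and is found using Goodman's bound \cite{Goodman} on the number of such triangles.
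Here $v$ is an arbitrary out-neighbor of $u$, and no triangles are counted.
The reason is that we examine the class of $v$ in two complementary acyclic subgraphs, so that its in-neighbors are as useful as its out-neighbors.

The larger simplification is in the lower bound.

\begin{theorem}\label{t:lower}
For every prime power $q\ge 256$ there is a tournament $G$ on $q^2$ vertices with $f(G)\le 4q^{3/2}$.
Hence $g(n)>\frac14\max\{n^{8/7},(n/4)^{4/3}\}$ for every $n$.
\end{theorem}
Both earlier proofs of a lower bound color an acyclic subgraph greedily, and so must find a large independent set inside every large set of vertices.
Nassar and Yuster do this for a tournament on a grid. They use the Erd\H{o}s--Szekeres theorem, a case analysis of four-point configurations,
a product coloring and the Gallai--Hasse--Roy--Vitaver theorem.
(Aboulker et al.\ \cite{pod} recently gave a much shorter way to find one such independent set, by splitting that tournament into three partial orders.
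They still rely on \cite{NY} to bound its transitive subtournaments.)
Fox, Kwan and Sudakov use a construction of R\"odl and Winkler \cite{RW} (see also \cite{APS}), in which the points of a projective plane are blown up and each
line is ordered at random. Their analysis needs the expander mixing lemma and a tail estimate for constrained increasing subsequences.

We also order the lines of a finite plane at random, but we take an affine plane and do not blow it up.
The new point is that each parallel class of lines colors {\em all} the vertices at once, and the $q+1$ classes are independent.
Thus there is no greedy procedure, and no need to know how an arbitrary vertex set meets the lines.
Unlike the tournament of \cite{NY}, the one we obtain is not explicit.

Theorem \ref{t:upper} is proved in Section 2 and Theorem \ref{t:lower} in Section 3. Together they imply Theorem \ref{t:main}.

\section{The upper bound for $g(n)$}

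Given an ordering of the vertices of a tournament $G$, call an edge {\em forward} if it points from an earlier vertex to a later one,
and {\em backward} otherwise. A set of vertices is {\em forward} if all edges inside it are forward, and {\em backward} if they are all backward.
A forward set and a backward set share at most one vertex, and reversing the ordering exchanges the two notions.

The backward edges form an acyclic subgraph whose independent sets are the forward sets.
Conversely, every acyclic subgraph consists of backward edges in a suitable ordering. This gives the following restatement, as in \cite{NY}.

\begin{obs}\label{o:part}
We have $f(G)\le n$ if and only if, in every ordering, $V(G)$ can be partitioned into at most $n$ forward sets.
The same holds with backward sets.
\end{obs}

The next lemma is essentially \cite[Lemma 2.1]{NY}. The inductive proof is that of Gutowski and Rams \cite[Theorem 6]{GR}.

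\begin{lemma}\label{l:size}
If every ordering of a tournament $H$ has a forward set of size $k$ (equivalently, every ordering has a backward set of size $k$),
then $H$ has at least $k(k+1)/2$ vertices.
\end{lemma}
\Proof
The case $k=0$ is trivial. For $k\ge1$, take a transitive subtournament $W$ of order $k$.
To any ordering of $H-W$ append $W$, ordered as a backward set. A forward set has at most one vertex in $W$,
so $H-W$ satisfies the hypothesis with $k-1$ in place of $k$. Now use induction.
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:upper}.}
Suppose that $f(G)\le n$ and that $G$ has $(n-1)^2+1+k$ vertices, where $k\ge1$. We must show that $k^2\le n(n-1)/2$.
Choose a vertex $u$ whose set $A$ of in-neighbors is no larger than its set $B$ of out-neighbors, and choose any $v\in B$.

Consider any ordering that lists $A$, then $u$, then $B$. All edges at $u$ are forward, so the only backward set containing $u$ is $\{u\}$.
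By Observation \ref{o:part}, the $(n-1)^2+k$ vertices of $A\cup B$ can be partitioned into $n-1$ backward sets, the {\em rows},
and also into $n$ forward sets, the {\em columns} (some may be empty).
A row meets a column at most once, so $2|A|\le |A\cup B|\le n(n-1)$.
For the same reason, the rows avoiding $v$ hold at most $(n-2)n=(n-1)^2-1$ vertices, and the columns avoiding $v$ hold at most $(n-1)^2$.
Therefore the row of $v$ has at least $k$ other vertices, and the column of $v$ has at least $k-1$ other vertices.

Split $A$ into the set $A^+$ of out-neighbors of $v$ and the set $A^-$ of in-neighbors of $v$.
If we order $B$ with the in-neighbors of $v$ before $v$ and its out-neighbors after $v$, then all edges at $v$ within $B$ are forward,
so the rest of the row of $v$ lies in $A^+$.
If we order $B$ in the reverse way, these edges are backward, so the rest of the column of $v$ lies in $A^-$.
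In both cases the ordering of $A$ is arbitrary. Thus every ordering of $A^+$ has a backward set of size $k$,
and every ordering of $A^-$ has a forward set of size $k-1$. By Lemma \ref{l:size},
$$
k^2=\frac{k(k+1)}{2}+\frac{(k-1)k}{2}\le |A^+|+|A^-|=|A|\le \frac{n(n-1)}{2}\;.
$$
\qed

\section{The lower bound for $g(n)$}

We color each line of the plane by the standard labeling from Seidenberg's proof \cite{Seidenberg} of the Erd\H{o}s--Szekeres theorem.

\begin{lemma}\label{l:line}
If an ordering of a transitive tournament has $z$ backward sets, counting the empty set,
then the vertices can be partitioned into at most $\log z$ forward sets.
\end{lemma}
\Proof
Label each vertex by the largest size of a backward set in which it is the last vertex.
If $(y,x)$ is a backward edge then, by transitivity, $y$ extends every backward set that ends at $x$, so $y$ has a larger label than $x$.
Hence the vertices with a given label form a forward set.
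If $k$ is the largest label then $2^k\le z$, as all subsets of a backward set are backward.
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:lower}.}
The plane $\mathbb{F}_q^2$ has $q(q+1)$ lines, each with $q$ points. They fall into $q+1$ parallel classes, each of which partitions the plane.
Choose a uniformly random transitive tournament on each line, independently.
Since two points lie on exactly one line, this defines a tournament $G$ on $\mathbb{F}_q^2$.

For an ordering $\pi$ of the plane and a line $\ell$, let $Z_{\pi,\ell}$ be the number of backward subsets of $\ell$.
A given $k$-subset of $\ell$ is backward with probability $1/k!$. So, as in the usual count of monotone subsequences of a random permutation (see \cite{LP}),
$$
\mathbb{E}[Z_{\pi,\ell}]=\sum_{k=0}^{q}\binom{q}{k}\frac{1}{k!}\le\sum_{k\ge0}\Big(\frac{q^{k/2}}{k!}\Big)^2\le e^{2\sqrt q}\le 2^{3\sqrt q}\;.
$$
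For fixed $\pi$, the variables $Z_{\pi,\ell}$ are independent.
There are $(q^2)!\le (q^2)^{q(q+1)}$ orderings, and $q^2\le 2^{\sqrt q}$ for $q\ge256$. Hence
$$
\mathbb{E}\Big[\sum_\pi\prod_\ell Z_{\pi,\ell}\Big]\le \big(q^2\,2^{3\sqrt q}\big)^{q(q+1)}\le 2^{4q^{3/2}(q+1)}\;.
$$
Fix an outcome $G$ for which the sum is at most its expectation. Then every $\pi$ satisfies
$$
\sum_\ell \log Z_{\pi,\ell}\le 4q^{3/2}(q+1)\;,
$$
so for every $\pi$ some parallel class contributes at most $4q^{3/2}$ to the left side.
Applying Lemma \ref{l:line} to the lines of that class partitions $V(G)$ into at most $4q^{3/2}$ forward sets.
By Observation \ref{o:part}, $f(G)\le 4q^{3/2}$.

It remains to deduce the bound on $g(n)$. Note that $(n/4)^{4/3}\ge n^{8/7}$ exactly when $n\ge4^7$.
If $n<4^7$, then $g(n)\ge n>\frac14 n^{8/7}$.
If $n\ge 4^7$, let $q$ be the largest power of $2$ not exceeding $(n/4)^{2/3}$.
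Then $q\ge256$ and $4q^{3/2}\le n$, so $g(n)\ge q^2>\frac14(n/4)^{4/3}$.
\qed

\end{document}
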